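\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\caY}{\mathcal{Y}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\DAlg}{\mathbf{DAlg}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\op}{\mathrm{op}}

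\title{{\bf Motivic complexes and derived commutative rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product on the motivic complexes $\Z(n)$ is commutative up to coherent homotopy.
With rational coefficients it can be made strictly commutative, and we solve the corresponding problem with integral coefficients.
We prove that the motivic complexes form a graded derived commutative ring, and that the space of such structures refining the $E_\infty$-structure is contractible.
This holds for smooth schemes over a field or a Dedekind domain of mixed characteristic, and it extends to the motivic cohomology of all quasi-compact quasi-separated schemes.
We also compute the resulting Frobenius map modulo every prime.
The proof takes place in an axiomatic setting and rests on the preservation of derived rings under truncation along the diagonal.
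Two appendices collect what we need about derived rings and sheaves of algebras.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to show that the graded algebra of motivic complexes
\[
\Z(*)=\bigl(\Z(0),\Z(1),\Z(2),\dots\bigr)
\]
is strictly commutative, integrally and in exactly one way.
Strict commutativity is understood here in the sense of the derived commutative rings of Bhatt, Mathew and Raksit \cite{Raksit}.
These generalize both simplicial and cosimplicial commutative rings.
Every derived commutative ring has an underlying $E_\infty$-ring.
The two notions agree over $\Q$.
Over $\Z$ the first is much more restrictive, because its multiplication maps are defined on derived symmetric powers rather than on homotopy orbits.

How commutative the motivic product can be made is a basic question in the theory of mixed Tate motives.
With rational coefficients there are models by commutative differential graded algebras, and they give rise to the Hopf algebra of Bloch and Kriz \cite{BK}.
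With integral coefficients there are $E_\infty$-structures, due to Kriz and May \cite{KM} and Joshua \cite{Joshua} over fields, and to Spitzweck \cite{Spitzweck} over Dedekind domains.
Steenrod operations prevent these from being commutative differential graded algebras, as they do for the cochains of a space.
The cochains of a space do form a cosimplicial commutative ring, however, and one may ask for a motivic counterpart of this fact.
The usual simplicial models do not provide one, since their products commute only up to a permutation of the factors of $\mathbb{G}_m^{\wedge n}$.

The closest earlier result is due to Bachmann \cite{Bachmann}.
He showed that, $p$-locally in characteristic $p$, normed motivic spectra give rise to derived commutative rings.
This applies to the algebra formed by the complexes $\Z_{(p)}(n)[2n]$, and it enters the recent computation of the motivic Steenrod algebra at the characteristic by Bachmann and Hopkins \cite{BH}.
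In that grading there is no derived structure at any other prime; see Proposition \ref{prop:sharp}.
It is also well known that \'etale cohomology with coefficients in $\mu_m^{\otimes *}$ is a derived commutative ring, being the cohomology of a sheaf of ordinary rings.
To our knowledge, no such structure on the integral motivic complexes was known over any base.

We now describe the contents of the paper.
Section \ref{sec:axioms} isolates four axioms on a graded complex of sheaves, modeled on the Beilinson--Lichtenbaum theorem.
Section \ref{sec:examples} verifies them for $\Z(*)$.
In Section \ref{sec:preservation} we prove that derived commutative rings are preserved by the colocalization that truncates weight $n$ in degree $n$, and by the localization that then extracts the top cohomology.
On the top cohomology, derived structures and $E_\infty$-structures coincide.
Section \ref{sec:main} deduces that every sheaf of graded $E_\infty$-rings satisfying the axioms has a unique derived refinement.
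The axioms impose no lower bound on the cohomological degrees, so the Beilinson--Soul\'e conjecture plays no role.

Two techniques come from earlier work.
Transferring a multiplicative structure along a colocalization followed by a localization is the method used for algebras over operads by Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{GRSO}.
We carry it out for the monad of derived symmetric powers.
Assembling motivic cohomology from its rationalization and from truncated \'etale cohomology is the method of \cite{Spitzweck}.

The motivic results are stated precisely in Section \ref{sec:motivic}.
Theorem \ref{thm:smooth} gives existence and uniqueness of the derived structure on smooth schemes over a field or a Dedekind domain of mixed characteristic.
Theorem \ref{thm:singular} gives the same for the motivic cohomology of quasi-compact quasi-separated (qcqs) schemes defined by Elmanto--Morrow \cite{EM} and Bouis \cite{Bouis1}.
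The second theorem uses comparison results from \cite{Bouis2} and \cite{BouisKundu}.
The \'etale and Betti realizations become maps of derived rings, and motivic cohomology in negative even degrees acquires divided powers.
Modulo a prime $p$, the Frobenius
\[
\Z/p(n)\longrightarrow\Z/p(pn)
\]
is multiplication by $v^n$ for a canonical class $v\in H^0(\mathrm{Spec}\,\Z,\Z/p(p-1))$.
In particular,
\[
x^p=v^nx
\]
for every qcqs scheme $X$, every $n\ge1$ and every $x\in H^0(X,\Z/p(n))$.

We use the language of $\infty$-categories \cite{HTT}, \cite{HA}.
Appendix \ref{app:derived} recalls the properties of derived commutative rings that enter the proofs, and Appendix \ref{app:sheaves} deals with sheaves of algebras.

\section{Axiomatic setting}
\label{sec:axioms}

Complexes are indexed cohomologically, tensor products are derived, and $M/m$ stands for $M\otimes\Z/m$.
Let $\Gr$ be the $\infty$-category of sequences $M=(M(n))_{n\ge0}$ in $\D(\Z)$, equipped with the Day convolution product.
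We call $n$ the \emph{weight}.
Let $\CAlg$ and $\DAlg$ denote the $\infty$-categories of $E_\infty$-algebras and of derived commutative algebras in $\Gr$.
For short, we call their objects \emph{$E_\infty$-rings} and \emph{derived rings}.

For an $\infty$-topos $\caX$ there are conservative forgetful functors between the corresponding categories of sheaves,
\[
\DAlg(\caX)\overset{\Theta}{\longrightarrow}\CAlg(\caX)\longrightarrow\Gr(\caX).
\]
A \emph{derived refinement} of $B\in\CAlg(\caX)$ is an object $B'\in\DAlg(\caX)$ together with an equivalence $\Theta B'\simeq B$.
The derived refinements of $B$ form a space, namely the fiber of $\Theta$ over $B$.
We say that a sheaf of rings has one of the properties defined in this section if its underlying object of $\Gr(\caX)$ does.

\subsection{Truncation along a line}

Let $s\in\{0,1\}$.
We use the standard $t$-structure on sheaves of complexes.
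An object $M\in\Gr(\caX)$ is \emph{$s$-bounded} if $M(n)$ lies in degrees $\le sn$ for all $n$.
It is \emph{$s$-pure} if $M(n)$ is concentrated in degree $sn$ for all $n$.
Thus the $0$-pure objects are the sheaves of graded abelian groups.

The formula
\[
(c_sM)(n)=\tau^{\le sn}M(n)
\]
defines a colocalization of $\Gr(\caX)$ onto the $s$-bounded objects.
The formula
\[
(h_sM)(n)=\tau^{\ge sn}M(n)
\]
defines a localization of the $s$-bounded objects onto the $s$-pure ones.
In weight $n$, the fiber of $M\to h_sM$ is $\tau^{<sn}M(n)$.
The $s$-bounded objects contain the unit and are closed under colimits and tensor products.

\subsection{Objects of Beilinson--Lichtenbaum type}

Fix an $\infty$-topos $\caX$ and, for each prime $p$, a geometric morphism
\[
\pi_p\colon\caY_p\longrightarrow\caX .
\]
Consider the following conditions on $M\in\Gr(\caX)$, for all $n\ge0$, all primes $p$ and all $r\ge1$.
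\begin{enumerate}
\item[(A1)] $M(n)$ lies in degrees $\le n$.
\item[(A2)] $\pi_p^*(M(n)/p^r)$ lies in degrees $\le0$.
\item[(A3)] $\pi_p^*(M(n)/p^r)$ lies in degrees $\ge0$.
\item[(A4)] The unit $M(n)/p^r\to\pi_{p*}\pi_p^*(M(n)/p^r)$ becomes an equivalence after applying $\tau^{<n}$.
\end{enumerate}

\begin{definition}
We call $M$ \emph{admissible} if it satisfies (A1) and (A2).
It is of \emph{Beilinson--Lichtenbaum type} if it satisfies (A1)--(A4).
\end{definition}

\section{Examples}
\label{sec:examples}

\subsection{The motivic complexes}
\label{sec:motiviccomplexes}

Let $S$ be the spectrum of a field or of a Dedekind domain of mixed characteristic.
Let $\caX$ be the $\infty$-topos of Nisnevich sheaves on the category $\Sm/S$ of smooth $S$-schemes of finite type.
It is hypercomplete.
Let $\caY_p$ be the $\infty$-topos of \'etale hypersheaves on $\Sm/S[1/p]$.
We define $\pi_p^*$ as restriction along $j\colon S[1/p]\to S$ followed by \'etale hypersheafification $\epsilon^*$.
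If $p=0$ on $S$, then $\caY_p$ is trivial.

Let $\Z(n)$ be the motivic complex of weight $n$ on $\Sm/S$; see \cite{Spitzweck}.
On each smooth $S$-scheme it is computed by Bloch's cycle complex.
We use the following known results, in which all pushforwards are derived and $\Z(-1)=0$.
\begin{enumerate}
\item[(M1)] The cohomology sheaves of $\Z(n)$ vanish in degrees $>n$ \cite[Corollary 4.4]{Geisser}.
\item[(M2)] Over $S[1/p]$ we have $\epsilon^*\Z/p^r(n)\simeq\mu_{p^r}^{\otimes n}$, and the unit identifies $\Z/p^r(n)$ with $\tau^{\le n}\epsilon_*\mu_{p^r}^{\otimes n}$.
This is \cite[Theorem 1.2]{Geisser} combined with the norm residue theorem \cite{Voevodsky}.
\item[(M3)] On smooth schemes over a field of characteristic $p$, the sheaf $\Z/p^r(n)$ is concentrated in degree $n$ \cite{GL}.
\item[(M4)] Suppose $p\neq0$ on $S$, and let $i$ be the inclusion of the reduced complement of $S[1/p]$.
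On each smooth $S$-scheme there is an exact triangle
$i_*\Z(n-1)[-2]\to\Z(n)\to j_*\Z(n)$ \cite{Levine}.
\end{enumerate}
These statements are usually made for the Zariski topology.
Their Nisnevich forms follow by passing to henselian local rings, since motivic cohomology satisfies Nisnevich descent.

\begin{proposition}\label{prop:BL}
The object $\Z(*)\in\Gr(\caX)$ is of Beilinson--Lichtenbaum type.
Moreover, the fiber of the unit $\Z/p^r(n)\to\pi_{p*}\pi_p^*\Z/p^r(n)$ lies in degrees $\ge n$, and in degrees $\ge n+1$ if $p\ne0$ on $S$.
\end{proposition}

\begin{proof}
Axiom (A1) is (M1), while (A2) and (A3) follow from (M2).
If $p=0$ on $S$, the target of the unit is zero, and both (A4) and the last assertion follow from (M3).

Otherwise the unit is the composite
\[
\Z/p^r(n)\longrightarrow j_*\Z/p^r(n)\longrightarrow j_*\epsilon_*\mu_{p^r}^{\otimes n}.
\]
By (M4) and (M3), the fiber of the first map lies in degrees $\ge n+1$.
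By (M2) and the left $t$-exactness of $j_*$, the fiber of the second lies in degrees $\ge n+2$.
So the fiber of the composite lies in degrees $\ge n+1$, which implies (A4).
\end{proof}

\subsection{Variants}
\label{sec:variants}

For a subring $\Lambda\subset\Q$, the object $\Lambda(*)=\Z(*)\otimes\Lambda$ is of Beilinson--Lichtenbaum type, because its reduction modulo $p^r$ is either $\Z/p^r(*)$ or zero.
The axioms concern one weight at a time.
Hence they also hold for $\Z(0)$, viewed as a graded object concentrated in weight zero.

\section{Preservation of derived rings}
\label{sec:preservation}

In this section we lift $c_s$ and $h_s$ to sheaves of derived rings.
The result we are aiming for is Theorem \ref{thm:preservation}.
We first work over a point.
Let $\Sym$ and $\LSym$ denote the free $E_\infty$-ring and the free derived ring.
Let $P_n\in\Gr$ be the complex $\Z[-sn]$ placed in weight $n$.
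The finite sums of the $P_n$ are compact projective generators of the category of $s$-bounded objects.

\begin{lemma}\label{lem:top}
If $M\in\Gr$ is $s$-bounded, then so are $\Sym(M)$ and $\LSym(M)$, and the natural map
\[
h_s\Sym(M)\longrightarrow h_s\LSym(M)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Both $\Sym$ and $\LSym$ preserve sifted colimits and take finite sums to tensor products.
As a functor to the abelian category of $s$-pure objects, $h_s$ preserves colimits and tensor products.
We may therefore assume that $M=P_n$.
Put $m=sn$ and fix $k\ge1$.

Let $C^\bullet$ be the cosimplicial abelian group of reduced cochains on the simplicial sphere $S^m=\Delta^m/\partial\Delta^m$, placed in weight $n$.
Its normalization is $\Z[-m]$.
The levelwise tensor power $(C^\bullet)^{\otimes k}$ consists of the reduced cochains on $(S^m)^{\wedge k}$.
This simplicial set has no nondegenerate simplices above dimension $mk$.
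Hence the normalization $N$ of $(C^\bullet)^{\otimes k}$ is a complex whose terms vanish in degrees $>mk$.
It computes $M^{\otimes k}$.

By (D2), $\LSym^k(M)$ is computed by the levelwise symmetric power of $C^\bullet$.
Normalization preserves colimits, so $\LSym^k(M)$ is represented by the complex of strict coinvariants $N_{\Sigma_k}$, in weight $nk$.
This complex lies in degrees $\le mk=s\cdot nk$.
Its top cohomology is a cokernel, and cokernels commute with coinvariants.
Thus the natural map $M^{\otimes k}\to\LSym^k(M)$ induces an isomorphism
\[
H^{mk}(M^{\otimes k})_{\Sigma_k}\cong H^{mk}(\LSym^k(M)).
\]
That map factors through $\Sym^k(M)=(M^{\otimes k})_{h\Sigma_k}$, which also lies in degrees $\le mk$ and has top cohomology $H^{mk}(M^{\otimes k})_{\Sigma_k}$.
\end{proof}

\begin{proposition}\label{prop:point}
Let $\caC$ be $\DAlg$ or $\CAlg$.
Then $c_s$ lifts to a colocalization of $\caC$ onto its $s$-bounded objects, and $h_s$ lifts to a localization of these onto the $s$-pure objects.
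The functor $\Theta$ commutes with both lifts and restricts to an equivalence on $s$-pure objects.
\end{proposition}

\begin{proof}
Let $\caC_s\subset\caC$ consist of the $s$-bounded rings, and let $F\colon\Gr\to\caC$ be the free functor.
The subcategory $\caC_s$ is closed under sifted colimits and finite coproducts, hence under all colimits.
By Lemma \ref{lem:top}, $F$ takes $s$-bounded objects into $\caC_s$.
The forgetful functor is conservative and preserves sifted colimits.
It follows from \cite[Corollary 4.7.3.18]{HA} and \cite[Proposition 5.5.8.22]{HTT} that $\caC_s$ is the category of functors from $\caT_\caC^{\op}$ to spaces that preserve finite products.
Here $\caT_\caC\subset\caC_s$ consists of the free rings on finite sums of the $P_n$.

In particular $\caC_s$ is presentable, so its inclusion has a right adjoint $c$.
For $s$-bounded $M\in\Gr$ and $B\in\caC$ we have
\[
\Map_{\Gr}(M,cB)\simeq\Map_\caC(FM,cB)\simeq\Map_\caC(FM,B)\simeq\Map_{\Gr}(M,B).
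\]
Hence $cB\to B$ lifts $c_sB\to B$.

For $B\in\caC_s$ and $i\ge0$ we have
\begin{equation}\label{eq:homotopy}
\pi_i\Map_\caC(FP_n,B)=H^{sn-i}(B(n)).
\end{equation}
So $B$ is a $0$-truncated object of $\caC_s$ if and only if it is $s$-pure.
Truncation of product preserving functors is computed objectwise \cite[Remark 5.5.8.26]{HTT}.
By \eqref{eq:homotopy}, the $0$-truncation functor of $\caC_s$ therefore lifts $h_s$.
Both lifts commute with $\Theta$, since the comparison maps are equivalences on underlying objects.

Finally, the $s$-pure objects of $\caC$ are the product preserving functors from the homotopy category of $\caT_\caC^{\op}$ to sets.
The left adjoint of $\Theta$ restricts to an essentially surjective functor $\caT_{\CAlg}\to\caT_{\DAlg}$, and $\Theta$ is given by restriction along it.
By \eqref{eq:homotopy} and Lemma \ref{lem:top}, this functor is an equivalence on homotopy categories.
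This proves the last assertion.
\end{proof}

\begin{theorem}\label{thm:preservation}
Let $\caX$ be an $\infty$-topos and $s\in\{0,1\}$.
\begin{itemize}
\item[{\rm(i)}] The colocalization $c_s$ and the localization $h_s$ lift to $\DAlg(\caX)$ and to $\CAlg(\caX)$, compatibly with $\Theta$.
\item[{\rm(ii)}] The functor $\Theta$ restricts to an equivalence on $s$-pure objects.
\item[{\rm(iii)}] If $A\in\DAlg(\caX)$ is $s$-bounded and $B\in\DAlg(\caX)$ is $s$-pure, then $\Map(A,B)\to\Map(\Theta A,\Theta B)$ is an equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\caX$ as a left exact localization of a presheaf category, with sheafification $a$ and inclusion $\iota$.
Let $c'$ and $h'$ be the functors on presheaves of rings obtained by applying Proposition \ref{prop:point} objectwise.

There is a natural transformation $\varepsilon\colon ac'\iota\to a\iota\simeq\mathrm{Id}$.
Since $a$ is $t$-exact, it lifts $c_s\to\mathrm{Id}$.
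The two induced maps $(ac'\iota)^2\to ac'\iota$ are equivalences, as can be checked on underlying objects.
By the dual of \cite[Proposition 5.2.7.4]{HTT}, $ac'\iota$ is a colocalization onto the $s$-bounded objects.
On these objects there is a natural transformation $\mathrm{Id}\simeq ac'\iota\to ah'c'\iota$ lifting $\mathrm{Id}\to h_s$.
The same criterion shows that it is a localization onto the $s$-pure objects.
All the functors involved commute with $\Theta$, which proves (i).

If $B$ is an $s$-pure sheaf of rings, then $c'\iota B$ is an $s$-pure presheaf because $\iota$ is left $t$-exact.
On $s$-pure objects, $c'\iota$ is thus right adjoint to $a$, and the counit is an equivalence.
This identifies the $s$-pure sheaves of rings with those $s$-pure presheaves of rings $Q$ for which $Q\to c'\iota aQ$ is an equivalence.
That condition depends only on the underlying graded presheaf of $Q$.
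Hence (ii) follows from Proposition \ref{prop:point}.

For (iii), use (i) to replace $A$ by $h_sA$ on both sides, and then apply (ii).
\end{proof}

\section{Refinements of rings and maps}
\label{sec:main}

Let $\caX$ and $\pi_p\colon\caY_p\to\caX$ be as in Section \ref{sec:axioms}.
The following two theorems are our main results in the axiomatic setting.

\begin{theorem}\label{thm:existence}
Every $B\in\CAlg(\caX)$ of Beilinson--Lichtenbaum type has a derived refinement $B'$ such that
\begin{equation}\label{eq:rigid}
\Map_{\DAlg(\caX)}(A,B')\longrightarrow\Map_{\CAlg(\caX)}(\Theta A,\Theta B')
\end{equation}
is an equivalence for every admissible $A\in\DAlg(\caX)$.
\end{theorem}

\begin{theorem}\label{thm:equivalence}
The functor $\Theta\colon\DAlg(\caX)\to\CAlg(\caX)$ restricts to an equivalence between the full subcategories of objects of Beilinson--Lichtenbaum type.
In particular, every $E_\infty$-ring of Beilinson--Lichtenbaum type has a contractible space of derived refinements.
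\end{theorem}

For the proofs, call an arbitrary object $B'\in\DAlg(\caX)$ \emph{rigid} if \eqref{eq:rigid} is an equivalence for every admissible $A$.
Call a sheaf \emph{rational} if every nonzero integer acts invertibly on it.
We begin with a supply of rigid objects.

\begin{lemma}\label{lem:rigid}
The following objects of $\DAlg(\caX)$ are rigid.
\begin{itemize}
\item[{\rm(i)}] Limits of rigid objects.
\item[{\rm(ii)}] The object $c_1B'$, if $B'$ is rigid.
\item[{\rm(iii)}] The $1$-pure objects.
\item[{\rm(iv)}] The rational objects.
\item[{\rm(v)}] The object $\pi_{p*}D$, if $D\in\DAlg(\caY_p)$ is $0$-pure and annihilated by a power of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\Theta$ preserves limits.
Admissible objects are $1$-bounded, so (ii) and (iii) follow from parts (i) and (iii) of Theorem \ref{thm:preservation}.
For (iv) we may replace $A$ by $A\otimes\Q$ on both sides of \eqref{eq:rigid} and apply (D4).

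For (v), suppose $p^rD=0$ and let $A$ be admissible.
The space of maps $\Z/p^r\to D$ is contractible in $\CAlg(\caY_p)$, since both are sheaves of ordinary rings.
By Theorem \ref{thm:preservation}(iii) it is also contractible in $\DAlg(\caY_p)$.
Coproducts of rings are tensor products.
In both categories we therefore obtain
\[
\Map(A,\pi_{p*}D)\simeq\Map(\pi_p^*A,D)\simeq\Map(\pi_p^*(A/p^r),D),
\]
compatibly with $\Theta$.
The ring $\pi_p^*(A/p^r)$ is $0$-bounded by (A2).
We conclude by Theorem \ref{thm:preservation}(iii) for $\caY_p$ and $s=0$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $B\in\CAlg(\caX)$ is of Beilinson--Lichtenbaum type, then $B/p^r$ has a derived refinement that is rigid and admissible.
\end{proposition}

\begin{proof}
By (A2) and (A3), $\pi_p^*(B/p^r)$ is $0$-pure.
It has a derived refinement $D$ by Theorem \ref{thm:preservation}(ii).
Put
\[
E=c_1\pi_{p*}D .
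\]
This ring is rigid by parts (v) and (ii) of Lemma \ref{lem:rigid}.
Since $B/p^r$ is $1$-bounded, the unit $B/p^r\to\Theta\pi_{p*}D$ factors through $\Theta E$.
Applying $h_1$ gives a square in $\CAlg(\caX)$:
\begin{equation}\label{eq:square}
\xymatrix{
B/p^r\ar[r]\ar[d] & \Theta E\ar[d]\\
h_1(B/p^r)\ar[r] & \Theta h_1E }
\end{equation}
In weight $n$, the induced map of vertical fibers is
\[
\tau^{<n}(B(n)/p^r)\longrightarrow\tau^{<n}\pi_{p*}\pi_p^*(B(n)/p^r).
\]
This is an equivalence by (A4), so \eqref{eq:square} is cartesian.

The lower map in \eqref{eq:square} is a map of $1$-pure $E_\infty$-rings.
By Theorem \ref{thm:preservation}(ii) it comes from a map $H\to h_1E$ of $1$-pure derived rings.
As $\Theta$ preserves pullbacks, $H\times_{h_1E}E$ is a derived refinement of $B/p^r$.
It is rigid by parts (i) and (iii) of Lemma \ref{lem:rigid}.
It is admissible because (A1) and (A2) are preserved by cofibers.
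\end{proof}

For $B\in\CAlg(\caX)$ put $\widehat{B}=\prod_p\lim_rB/p^r$.
The map $B\to\widehat B$ is an equivalence modulo every prime, so its fiber is rational.
Hence the arithmetic square
\begin{equation}\label{eq:arithmetic}
\xymatrix{
B\ar[r]\ar[d] & \widehat{B}\ar[d]\\
B\otimes\Q\ar[r] & \widehat{B}\otimes\Q }
\end{equation}
is cartesian.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By definition, $\Theta$ is fully faithful on the objects that are both rigid and admissible.
By Proposition \ref{prop:finite}, the tower $\{B/p^r\}_r$ takes values in the essential image of this subcategory.
It therefore lifts to a tower of rigid derived rings.
Taking the limit over $r$ and the product over $p$ yields a rigid derived refinement $\widehat{B}'$ of $\widehat{B}$.

The map $\widehat{B}'\to\widehat{B}'\otimes\Q$ lifts the right vertical map of \eqref{eq:arithmetic}.
The lower map of \eqref{eq:arithmetic} is a map of rational $E_\infty$-rings.
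By (D4) it lifts to a map $R\to\widehat{B}'\otimes\Q$ of rational derived rings.
Then
\[
B'=R\times_{\widehat{B}'\otimes\Q}\widehat{B}'
\]
is a derived refinement of $B$.
It is rigid by parts (i) and (iv) of Lemma \ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Essential surjectivity is part of Theorem \ref{thm:existence}.
Let $A\in\DAlg(\caX)$ be of Beilinson--Lichtenbaum type, and let $B'$ be a rigid derived refinement of $\Theta A$.
Since $A$ is admissible, the equivalence $\Theta A\simeq\Theta B'$ lifts to a map $A\to B'$.
This map is an equivalence because $\Theta$ is conservative.
Thus every derived ring of Beilinson--Lichtenbaum type is both rigid and admissible, and $\Theta$ is fully faithful on such rings.
\end{proof}

\section{Motivic cohomology}
\label{sec:motivic}

We return to the situation of Section \ref{sec:motiviccomplexes}.
The complexes $\Z(n)[2n]$ form a graded $E_\infty$-algebra over $\Z$ \cite[\S8]{Spitzweck}.
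Over a perfect field such a structure also arises from the multiplicativity of the slices of algebraic $K$-theory \cite{GRSO}.
Shifting weight $n$ by $[-2n]$ is a symmetric monoidal autoequivalence of $\Gr$ \cite[\S3.3]{Raksit}.
So $\Z(*)$ becomes an object of $\CAlg(\caX)$.
The results below hold for any graded $E_\infty$-structure that induces the usual products.

\subsection{Smooth schemes}

\begin{theorem}\label{thm:smooth}
Let $S$ be the spectrum of a field or of a Dedekind domain of mixed characteristic.
Then the sheaf of $E_\infty$-rings $\Z(*)$ on $\Sm/S$ refines to a sheaf of graded derived commutative rings.
The space of such refinements is contractible.
The same holds for $\Lambda(*)$, for every subring $\Lambda\subset\Q$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:equivalence} with Proposition \ref{prop:BL} and Section \ref{sec:variants}.
\end{proof}

\begin{corollary}
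Every $E_\infty$-map from $\Z(*)$ to one of the following sheaves of derived rings lifts uniquely to a map of derived rings:
\begin{itemize}
\item[{\rm(i)}] $X\mapsto R\Gamma_{\text{\'et}}(X[1/p],\mu_{p^r}^{\otimes *})$, or the limit of these sheaves over $r$;
\item[{\rm(ii)}] $X\mapsto R\Gamma(X(\CC),(2\pi i)^*\Z)$, when $S=\mathrm{Spec}\,\CC$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\Z(*)$ is admissible, it suffices to show that the targets are rigid.
For (i) this follows from parts (v) and (i) of Lemma \ref{lem:rigid}.
Let $B'$ be the sheaf in (ii).
By Artin's comparison theorem, $\pi_p^*(B'/p^r)$ is $0$-pure and $B'/p^r\to\pi_{p*}\pi_p^*(B'/p^r)$ is an equivalence.
So $B'/p^r$ is rigid.
Forming the arithmetic square of $B'$ in $\DAlg(\caX)$ shows that $B'$ is rigid.
\end{proof}

The integral analogue of the Bloch--Kriz Hopf algebra is the bar construction on the motivic complexes; compare \cite{SpitzweckTate}.

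\begin{corollary}
Let $X$ be a connected smooth $S$-scheme.
The $E_\infty$-Hopf algebra $\Z\otimes_{\Z(*)(X)}\Z$ refines, naturally in $X$, to a cogroup object in graded derived commutative rings.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:equivalence} and Section \ref{sec:variants}, the projection $\Z(*)\to\Z(0)$ is a map of derived rings.
Evaluate it on $X$ and form the \v{C}ech conerve in $\DAlg$.
This is preserved by $\Theta$, which commutes with pushouts.
\end{proof}

\subsection{Singular schemes}

Let $\Z(*)^{\mot}$ be the motivic cohomology of qcqs schemes constructed by Bouis, which extends the theory of Elmanto and Morrow \cite{EM} for schemes over a field.
We use three of its properties.
\begin{enumerate}
\item[(B1)] It is a presheaf of graded $E_\infty$-algebras over $\Z$, and it takes cofiltered limits of qcqs schemes with affine transition maps to filtered colimits \cite{Bouis1}.
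\item[(B2)] On smooth $\Z$-schemes, $\Z(n)^{\mot}$ agrees with $\Z(n)$ \cite{BouisKundu}.
\item[(B3)] On schemes of finite type over $\Z$, the presheaf $\Z(n)^{\mot}$ is obtained from its restriction to smooth $\Z$-algebras by left Kan extension followed by sheafification for the procdh topology of \cite{KS}; see \cite{Bouis2}.
\end{enumerate}

\begin{theorem}\label{thm:singular}
The presheaf of $E_\infty$-rings $\Z(*)^{\mot}$ on qcqs schemes refines to a presheaf of graded derived commutative rings.
The space of such refinements is contractible.
\end{theorem}

\begin{proof}
By (B1) and noetherian approximation, $\Z(*)^{\mot}$ is left Kan extended from schemes of finite type over $\Z$.
The colimits involved are filtered, so the same is true of any derived refinement.
It suffices therefore to work with schemes of finite type.

Let $\caC$ be one of $\DAlg$, $\CAlg$ and $\Gr$.
Let $G$ be the restriction functor from $\caC$-valued procdh sheaves to $\caC$-valued functors on smooth $\Z$-algebras.
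Its left adjoint $L$ is left Kan extension to finitely generated rings followed by sheafification.
The smooth $\Z$-algebras mapping to a given ring form a category with finite coproducts, so this Kan extension is computed by sifted colimits.
By (D1) and Appendix \ref{app:sheaves}, the adjunction $(L,G)$ commutes with the forgetful functors.

Like any adjunction, $(L,G)$ restricts to an equivalence between the objects whose unit is invertible and the objects whose counit is invertible.
Both conditions can be tested on underlying graded objects, and $\Z(*)^{\mot}$ satisfies the second by (B3).
So $G$ identifies the derived refinements of $\Z(*)^{\mot}$ with those of $G\Z(*)^{\mot}$.
Nisnevich sheaves on $\Sm/\Z$ are determined by their restrictions to affine schemes.
The claim now follows from (B2) and Theorem \ref{thm:smooth}.
\end{proof}

From now on we omit the superscript.
Property (D5) gives the following consequence.

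\begin{corollary}
For qcqs schemes $X$ and $i\ge1$ there are natural divided power operations
\[
\gamma_k\colon H^{-2i}(X,\Z(n))\longrightarrow H^{-2ik}(X,\Z(nk)),\qquad k!\,\gamma_k(x)=x^k .
\]
\end{corollary}

\subsection{The Frobenius}

For a finitely generated free graded abelian group $M$, the assignment $x\mapsto x^p$ is a natural additive map $M(n)\to\LSym^p(M)(pn)/p$.
By (D2) it extends to all $M\in\Gr$.
For a derived ring $A$ under $\F_p$, composing with the multiplication gives a natural map of complexes
\[
\varphi\colon A(n)\longrightarrow A(pn)/p\longrightarrow A(pn),
\]
which we call the \emph{Frobenius}.
On $H^0$ it is $x\mapsto x^p$, as one sees by representing $x$ by a map from $\Z$ in weight $n$.

The section $\zeta^{\otimes(p-1)}$ of $\mu_p^{\otimes(p-1)}$ does not depend on the primitive $p$th root of unity $\zeta$, so it is defined over $S[1/p]$.
By Proposition \ref{prop:BL} it comes from a unique class
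\[
v\in H^0(S,\Z/p(p-1)).
\]
If $p=0$ on $S$, this group vanishes and $v=0$.

\begin{theorem}\label{thm:frobenius}
For $n\ge1$, the Frobenius $\varphi\colon\Z/p(n)\to\Z/p(pn)$ is homotopic to multiplication by $v^n$.
This holds on $\Sm/S$ and on the category of qcqs schemes.
In particular, $x^p=v^nx$ for all $x\in H^0(X,\Z/p(n))$.
\end{theorem}

\begin{proof}
We first work on $\Sm/S$.
Put $D=\pi_p^*\Z/p(*)=\mu_p^{\otimes *}$.
The sheaf $\Z/p(n)$ lies in degrees $\le n$.
By Proposition \ref{prop:BL}, the fiber of $\Z/p(pn)\to\pi_{p*}D(pn)$ lies in degrees $\ge pn>n$.
So it suffices to compare the two maps after composing with this unit.

The unit $\Z/p(*)\to\pi_{p*}D$ is a map of derived rings under $\F_p$, and hence commutes with $\varphi$.
This reduces the claim to the Frobenius $D(n)\to D(pn)$.
That is a map between sheaves of abelian groups, so it is given by $x\mapsto x^p$.
Locally $x=a\zeta^{\otimes n}$ with $a\in\F_p$, and then $x^p=a\zeta^{\otimes pn}=v^nx$.

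For qcqs schemes, (B1) and (B3) show that maps $\Z/p(n)\to\Z/p(pn)$ are determined up to homotopy by their restrictions to smooth $\Z$-schemes.
\end{proof}

Over a field of characteristic different from $p$, this formula should be compared with the work of Brosnan and Joshua \cite{BJ} on the operations defined by the $E_\infty$-structure.

\subsection{Other forms of strict commutativity}

We end by recording why the theorems take the form they do.
Both arguments are standard applications of power operations.

\begin{proposition}\label{prop:sharp}
Let $K$ be a field of characteristic different from $p$.
\begin{itemize}
\item[{\rm(i)}] The $E_\infty$-ring formed by the complexes $\Z_{(p)}(n)(K)[2n]$ has no derived refinement.
\item[{\rm(ii)}] The $E_\infty$-ring $\Z_{(p)}(*)(K(x,y))$ is not equivalent to a commutative differential graded algebra.
\end{itemize}
\end{proposition}

\begin{proof}
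(i) A derived refinement would induce one modulo $p$.
There $v$ has the negative even degree $-2(p-1)$, so (D5) would give $v^p=p!\,\gamma_p(v)=0$.
But the \'etale realization of $v^p$ is nonzero.

(ii) The symbol $u=\{x,y\}$ has degree $2$ and weight $2$.
The $E_\infty$-structure associates to it a map
\[
\theta\colon(\Z[-2]^{\otimes p})_{h\Sigma_p}\longrightarrow\Z_{(p)}(2p)(K(x,y)).
\]
For a commutative differential graded algebra, $\theta$ would factor through the strict coinvariants $\Z[-2p]$.
Then $\theta/p$ would vanish on $H^2$.

Now forget the weights and choose a primitive $p$th root of unity in $\overline{K}$.
\'Etale realization gives an $E_\infty$-map to the $\F_p$-valued Galois cochains of $\overline{K}(x,y)$, under which $u$ has nonzero image $\bar u$.
The image of $H^2(\theta/p)$ in Galois cohomology contains the Steenrod operation $P^0\bar u$, or $\mathrm{Sq}^0\bar u$ if $p=2$.
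On cochains this operation is the identity \cite{May}, a contradiction.
\end{proof}

\appendix

\section{Derived commutative rings}
\label{app:derived}

We refer to \cite[\S\S4.2--4.3]{Raksit} for graded derived commutative rings, and to \cite[\S3]{BM} for the extension of polynomial functors on which their definition rests.
The grading is the neutral one: a derived ring concentrated in degree zero is an ordinary commutative ring with a grading, and the weights contribute no signs.
We use the following facts.

\begin{enumerate}
\item[(D1)]
The category $\DAlg$ consists of the algebras over a monad $\LSym=\bigoplus_{k\ge0}\LSym^k$ on $\Gr$ that preserves sifted colimits.
In particular, $\DAlg$ is compactly generated, and the forgetful functor to $\Gr$ is conservative and preserves limits and sifted colimits.

\item[(D2)]
Polynomial functors on finitely generated free graded abelian groups, and natural transformations between them, extend canonically to $\Gr$.
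The extensions preserve sifted colimits.
They also preserve totalizations of cosimplicial finitely generated free graded abelian groups with bounded normalization.
The functor $\LSym^k$ is the extension of the ordinary $k$th symmetric power.

\item[(D3)]
The projections from tensor powers to symmetric powers induce a map of monads $\Sym\to\LSym$.
The resulting functor $\Theta\colon\DAlg\to\CAlg$ preserves all limits and colimits \cite[Proposition 4.2.27]{Raksit}.
Thus coproducts of derived rings are tensor products.

\item[(D4)]
The map $\Sym\to\LSym$ is an equivalence after tensoring with $\Q$.
Consequently $\Theta$ restricts to an equivalence on rational objects, and hence on rational sheaves.
In both categories, $A\to A\otimes\Q$ is the localization onto the rational objects.

\item[(D5)]
Derived rings in degrees $\le0$ are modeled by graded simplicial commutative rings.
The homotopy groups of a simplicial commutative ring have natural divided powers in positive even degrees \cite{Cartan}.
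Applying this to $c_0A$ gives divided powers on the cohomology of any derived ring $A$ in negative even degrees.
\end{enumerate}

\section{Sheaves of algebras}
\label{app:sheaves}

Let $\caX$ be an $\infty$-topos and $\caC$ a compactly generated $\infty$-category, with compact objects $\caC^\omega$.
A $\caC$-valued sheaf on $\caX$ is a limit preserving functor $\caX^{\op}\to\caC$.
We write $\caC(\caX)$ for the category of these.
By \cite[Proposition 4.8.1.17]{HA} it is equivalent to the category of limit preserving functors $\caC^{\op}\to\caX$, and hence to the category of functors
\[
(\caC^\omega)^{\op}\longrightarrow\caX
\]
that preserve finite limits.
Both adjoints of a geometric morphism $f\colon\caY\to\caX$ preserve finite limits.
Postcomposition with them defines an adjunction
\[
f^*\colon\caC(\caX)\rightleftarrows\caC(\caY)\colon f_* .
\]
Sheafification is a special case.

The forgetful functors $\DAlg\to\CAlg\to\Gr$ preserve limits and filtered colimits.
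Their left adjoints therefore preserve compact objects, and the induced forgetful functors on sheaves are given by precomposition with these left adjoints.
It follows that they commute with $f^*$ and $f_*$, and with the unit and counit of the adjunction.

Limits of sheaves are computed objectwise, and colimits are obtained by sheafifying objectwise colimits.
By (D3), the functor $\Theta\colon\DAlg(\caX)\to\CAlg(\caX)$ thus preserves all limits and colimits.

\begin{small}
\begin{thebibliography}{99}

\bibitem{Bachmann}
T.~Bachmann.
Motivic stable homotopy theory is strictly commutative at the characteristic.
arXiv:2111.02320.

\bibitem{BH}
T.~Bachmann and M.~J. Hopkins.
Motivic Eilenberg--Mac Lane spaces at the characteristic.
arXiv:2611.02320.

\bibitem{BK}
S.~Bloch and I.~Kriz.
Mixed Tate motives.
{\em Ann. of Math.} 140 (1994), 557--605.

\bibitem{Bouis1}
T.~Bouis.
Motivic cohomology of mixed characteristic schemes.
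arXiv:2412.06635.

\bibitem{Bouis2}
T.~Bouis.
Weibel vanishing and the projective bundle formula for mixed characteristic motivic cohomology.
Preprint, 2025.

\bibitem{BouisKundu}
T.~Bouis and A.~Kundu.
Beilinson--Lichtenbaum phenomenon for motivic cohomology.
Preprint, 2025.

\bibitem{BM}
L.~Brantner and A.~Mathew.
Deformation theory and partition Lie algebras.
arXiv:1904.07352.

\bibitem{BJ}
P.~Brosnan and R.~Joshua.
Comparison of motivic and simplicial operations in mod-$l$ motivic and \'etale cohomology.
In {\em Feynman amplitudes, periods and motives}, Contemp. Math. 648, 2015.

\bibitem{Cartan}
H.~Cartan.
{\em Alg\`ebres d'Eilenberg--MacLane et homotopie}.
S\'eminaire Henri Cartan 7, 1954/55.

\bibitem{EM}
E.~Elmanto and M.~Morrow.
Motivic cohomology of equicharacteristic schemes.
arXiv:2309.08463.

\bibitem{Geisser}
T.~Geisser.
Motivic cohomology over Dedekind rings.
{\em Math. Z.} 248 (2004), 773--794.

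\bibitem{GL}
T.~Geisser and M.~Levine.
The $K$-theory of fields in characteristic $p$.
{\em Invent. Math.} 139 (2000), 459--493.

\bibitem{GRSO}
J.~J. Guti\'errez, O.~R\"ondigs, M.~Spitzweck and P.~A. {\O}stv{\ae}r.
Motivic slices and coloured operads.
{\em J. Topol.} 5 (2012), 727--755.

\bibitem{Joshua}
R.~Joshua.
Motivic $E_\infty$-algebras and the motivic dga.
arXiv:math/0112275.

\bibitem{KS}
S.~Kelly and S.~Saito.
A procdh topology.
Preprint, 2024.

\bibitem{KM}
I.~Kriz and J.~P. May.
{\em Operads, algebras, modules and motives}.
Ast\'erisque 233, 1995.

\bibitem{Levine}
M.~Levine.
Techniques of localization in the theory of algebraic cycles.
{\em J. Algebraic Geom.} 10 (2001), 299--363.

\bibitem{HTT}
J.~Lurie.
{\em Higher topos theory}.
Annals of Mathematics Studies 170, 2009.

\bibitem{HA}
J.~Lurie.
{\em Higher algebra}.
Version of September 2017.

\bibitem{May}
J.~P. May.
A general algebraic approach to Steenrod operations.
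In {\em The Steenrod algebra and its applications}, Lecture Notes in Math. 168, 1970, 153--231.

\bibitem{Raksit}
A.~Raksit.
Hochschild homology and the derived de Rham complex revisited.
arXiv:2007.02576.

\bibitem{Spitzweck}
M.~Spitzweck.
{\em A commutative $\mathbb{P}^1$-spectrum representing motivic cohomology over Dedekind domains}.
M\'em. Soc. Math. Fr. 157, 2018.

\bibitem{SpitzweckTate}
M.~Spitzweck.
Derived fundamental groups for Tate motives.
Preprint, 2010.

\bibitem{Voevodsky}
V.~Voevodsky.
On motivic cohomology with $\mathbf{Z}/l$-coefficients.
{\em Ann. of Math.} 174 (2011), 401--438.

\end{thebibliography}
\end{small}
\end{document}
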